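\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DA}{\mathrm{A}}
\newcommand{\DB}{\mathrm{B}}
\newcommand{\DC}{\mathrm{C}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\DE}{\mathrm{E}}

\title[Graphs and associated bundles as geometric realizations]
{Graphs and associated bundles as geometric realizations of birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Occhetta, Romano, Sol\'a Conde and Wi\'sniewski proved that matrix inversion
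and the special birational transformations of type $(1,2)$ are induced by
equalized $\C^*$-actions, on Grassmannians and on bundles over $\PP^1$,
respectively. We give short proofs of both theorems by reading the birational
map from the transition between two charts. For transformations of type
$(1,2)$, one elementary construction replaces the original case by case
analysis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The general orbit of a $\C^*$-action on a projective variety has two ends, and
matching them gives a birational map between two quotients of the variety. This
principle underlies the work of Thaddeus on complete collineations \cite{Tha}
and the cobordisms of W{\l}odarczyk \cite{Wlo}. A projective variety with an
action producing a prescribed map $\psi$ is called a \emph{geometric
realization} of $\psi$. The notion comes from \cite{ORSW2}, and an existence
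theorem in the setting of Mori Dream Spaces is given in \cite{BOS}.

For a classical map one hopes to find a realization that is smooth, explicit,
and free of non-trivial finite isotropy groups. Occhetta, Romano, Sol\'a Conde
and Wi\'sniewski \cite{ORSW} obtained such realizations for matrix inversion and
for the special transformations classified by Fu and Hwang \cite{FH}. The first
result was later recast in terms of Jordan algebras in \cite{FS}, and a partial
converse to the second appears in \cite[Section~3.2]{OS}.

The argument of \cite{ORSW} goes from actions to maps. It lists the equalized
actions with an isolated extremal point on rational homogeneous varieties,
restricts them to bundles over a line, computes fixed components and exceptional
loci, and compares the outcome with the list of Fu and Hwang. The
non-homogeneous entries of that list require, in addition, a smoothness
criterion for invariant divisors, a table of normal bundles and the Tango
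bundle. Here we go from the map to the action, and none of these steps is
needed.
\medskip

\noindent\textbf{Outline.} Section~\ref{sec:prelim} fixes the terminology and
explains how two linear charts determine the induced birational map. In
Section~\ref{sec:cremona} we apply this to graphs of matrices and obtain the
first theorem of \cite{ORSW}.

\begin{theoremA}
The map $[A]\mapsto[A^{-1}]$ on the projective space of all $n\times n$
matrices, of the symmetric ones, or (for even $n$) of the skew-symmetric ones,
is geometrically realized by an equalized $\C^*$-action on $\DA_{2n-1}(n)$,
$\DC_n(n)$, or $\DD_n(n)$, respectively.
\end{theoremA}

The idea of using graphs is due to Neretin \cite[Section~4]{Ner} and Thaddeus
\cite[Sections~3, 4, 10, 11]{Tha}; we only arrange it so that the three cases
take one computation. The main simplification is in Section~\ref{sec:bundles},
and concerns the second theorem of \cite{ORSW}.

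\begin{theoremB}
Let $\psi\colon F\dashrightarrow\PP^n$ be a special birational transformation
of type $(1,2)$, where $F$ is a Fano manifold of Picard number one.
\begin{enumerate}
\item There is a locally trivial $F$-bundle $X\to\PP^1$ with an equalized
$\C^*$-action which is a geometric realization of $\psi$.
\item The variety $F$, viewed as either of the two invariant fibers of $X$,
embeds equivariantly in a rational homogeneous variety with an equalized
$\C^*$-action.
\end{enumerate}
\end{theoremB}

The proof of (1) is as follows. The variety $F$ is the closure of the graph of a
quadratic map, so $\C^*$ acts on it with weights $0,1,2$. This action is
equalized, and the associated bundle $(F\times(\C^2\setminus\{0\}))/\C^*$
realizes $\psi$. No classification is involved, and the assumptions that $F$ is
Fano of Picard number one and that $\psi$ is special turn out to be superfluous.
As in \cite{ORSW}, part (2) relies on the theorem of Fu and Hwang, which we use
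only to name a homogeneous variety containing $F$. In a last subsection, not
needed for Theorem~B, we show that the total space $X$ has such an embedding as
well.

The quadratic normal form and the action on $F$ are due to Fu and Hwang
\cite[Proposition~2.2 and proof of Proposition~3.1]{FH}; see also \cite{FH2}.
The associated bundle is a classical construction, known in quantum cohomology
as the Seidel space (cf.\ \cite[Definition~3.2]{Iri}), and it is used in
\cite[Section~5.2]{ORSW} to pass to linear sections. What we add is the
observation that these two ingredients suffice, since both the equalization and
the induced map can be read directly from the normal form.

\section{Preliminaries on $\C^*$-actions}\label{sec:prelim}

We work over $\C$, and $\PP(V)$ is the space of lines in $V$; the dual
convention is used in \cite{ORSW}. We write $\mathcal D(k)$ for the rational
homogeneous variety given by the Dynkin diagram $\mathcal D$ marked at the node
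$k$, numbered as in \cite{Bou}.

\subsection{Equalized actions and induced maps}

The following definitions are those of \cite[Section~2.1]{ORSW}.

\subsubsection{}\label{sss:equalized}
A $\C^*$-action is \emph{equalized} if every point is either fixed or has
trivial isotropy group. This property passes to invariant subvarieties and to
products. On a smooth projective variety it amounts to asking that the weights
on the tangent spaces at the fixed points lie in $\{0,\pm1\}$.

\subsubsection{}
Let $\C^*$ act non-trivially on a smooth projective variety $X$. The
\emph{source} $Y_+$ and the \emph{sink} $Y_-$ are the components of the fixed
locus containing $\lim_{t\to0}tx$ and $\lim_{t\to0}t^{-1}x$, respectively, for
general $x\in X$.

\subsubsection{}
An equalized action induces a birational map
\[
\PP(\cN_{Y_-|X})\dashrightarrow\PP(\cN_{Y_+|X}),
\]
taking the normal direction along which a general orbit approaches $Y_-$ to the
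one along which it approaches $Y_+$. One calls $X$ a \emph{geometric
realization} of this map, and of any map obtained from it by composing with
isomorphisms.

\subsection{Computing the induced map in two charts}

\begin{lemma}\label{lem:charts}
Let $X$ be a smooth projective variety with an equalized $\C^*$-action. Suppose
given smooth projective varieties $Z_\pm$, non-zero vector spaces $V_\pm$, and
open embeddings $j_\pm\colon Z_\pm\times V_\pm\to X$ such that
\[
t\,j_\pm(z,v)=j_\pm(z,t^{\pm1}v).
\]
Then $Y_\pm=j_\pm(Z_\pm\times\{0\})$ and
$\PP(\cN_{Y_\pm|X})\simeq Z_\pm\times\PP(V_\pm)$. The induced map takes a
general point $(z,[v])$ to $(z',[v'])$, where $j_-(z,v)=j_+(z',v')$.
\end{lemma}

\begin{proof}
The set $j_\pm(Z_\pm\times\{0\})$ is irreducible, closed in $X$, and open in the
fixed locus. Hence it is a fixed component, and its normal bundle is
$Z_\pm\times V_\pm$. A general point $j_-(z,v)=j_+(z',v')$ of $X$ lies in both
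charts, and its orbit is the punctured line $\{z\}\times\C^*v$ in the first and
$\{z'\}\times\C^*v'$ in the second.
\end{proof}

\section{Cremona transformations given by inversion}\label{sec:cremona}

\begin{proof}[Proof of Theorem A]
Let $\C^*$ act on $\C^n\oplus\C^n$ by $t(x,y)=(x,ty)$, and hence on the
Grassmannian $\DA_{2n-1}(n)$ of $n$-dimensional subspaces. A subspace preserved
by some $t\ne1$ is the sum of its intersections with the two eigenspaces of $t$,
so it is preserved by all of $\C^*$. Thus the action is equalized.

Consider the two standard charts, parametrized by $n\times n$ matrices,
\[
j_+(A)=\{(x,Ax)\mid x\in\C^n\},\qquad j_-(A)=\{(Ay,y)\mid y\in\C^n\}.
\]
They satisfy
\begin{equation}\label{eq:graphs}
t\,j_\pm(A)=j_\pm(t^{\pm1}A),\qquad
j_-(A)=j_+(A^{-1})\ \text{ if }\det A\neq0.
\end{equation}
Lemma~\ref{lem:charts}, with $Z_\pm$ a point, gives the first case.

For $\varepsilon=\pm1$, take the non-degenerate bilinear form
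\[
\big((x,y),(x',y')\big)\longmapsto x^Ty'-\varepsilon\,y^Tx'.
\]
Its isotropic $n$-dimensional subspaces form the variety $\DC_n(n)$ if
$\varepsilon=1$, and two disjoint copies of $\DD_n(n)$ if $\varepsilon=-1$. The
action rescales the form, so it preserves each of these varieties. The subspace
$j_\pm(A)$ is isotropic exactly when $A$ lies in
$V_\varepsilon=\{A\mid A^T=\varepsilon A\}$. Since $n$ is even when
$\varepsilon=-1$, the space $V_\varepsilon$ contains an invertible matrix. By
\eqref{eq:graphs}, the sets $j_\pm(V_\varepsilon)$ meet, so they are open in the
same component $X$ of the isotropic locus. Lemma~\ref{lem:charts} applied to
$j_\pm\colon V_\varepsilon\to X$ gives the other two cases.
\end{proof}

\section{Geometric realizations and bundles over $\PP^1$}\label{sec:bundles}

\begin{setup}\label{setup}
Let $F$ be a smooth projective variety of dimension $n\ge1$, embedded in $\PP^N$
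by the complete linear system of a very ample line bundle $L$. Let
$\psi\colon F\dashrightarrow\PP^n$ be a birational map \emph{of type $(1,2)$}:
it is defined by sections of $L$, and $\psi^{-1}$ pulls $L$ back to
$\mathcal O(2)$ on its domain of definition. The complement of this domain has
codimension at least two, so sections of $L$ pull back to quadratic forms. Thus
$\psi$ is given by linear forms and $\psi^{-1}$ by quadratic forms.
\end{setup}

\begin{remark}
The map $\psi$ is \emph{special} if, in addition, $F$ has Picard number one and
the base scheme of $\psi^{-1}$ is smooth and irreducible; in the language of
\cite{FH}, $\psi^{-1}$ is special of type $(2,1)$. That paper also allows
embeddings of $F$ by incomplete linear systems. Completing the system can only
shrink the base scheme, and does not change its support, which is the
indeterminacy locus of $\psi^{-1}$. So a reduced base scheme is unaffected, and
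Setup~\ref{setup} covers every map in Theorem~B.
\end{remark}

\subsection{Birational transformations of type $(1,2)$}

Given vector spaces $V,W$ and a homogeneous quadratic map $q\colon V\to W$, let
$F(q)$ be the closure of the image of
\[
\iota\colon V\longrightarrow\PP(\C\oplus V\oplus W),\qquad
\iota(v)=[1:v:q(v)].
\]
The next statement is essentially \cite[Proposition~2.2]{FH}. We give a direct
proof, which needs no assumption on the base scheme.

\begin{lemma}\label{lem:normal}
In Setup~\ref{setup} there are coordinates in which $F=F(q)$ for some $q$, and
$\psi(\iota(v))=[1:v]$.
\end{lemma}

\begin{proof}
The linear forms defining $\psi$ are independent, so we may choose coordinates
$z_0,\dots,z_N$ on $\PP^N$ with $\psi=[z_0:\dots:z_n]$. Write
$\psi^{-1}=[f_0:\dots:f_N]$, where the $f_i$ are quadratic forms in
$x_0,\dots,x_n$. Since $\psi\circ\psi^{-1}$ is the identity,
$(f_0,\dots,f_n)=h\cdot(x_0,\dots,x_n)$ for a non-zero linear form $h$. Applying
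the same linear substitution to $x_0,\dots,x_n$ and to $z_0,\dots,z_n$, we may
assume that $h=x_0$.

Now $f_0,\dots,f_n$ span the quadratic forms divisible by $x_0$. After
subtracting suitable combinations of $z_0,\dots,z_n$ from $z_{n+1},\dots,z_N$,
the forms $f_{n+1},\dots,f_N$ depend only on $v=(x_1,\dots,x_n)$. Taking them as
the components of $q$, we get $\psi^{-1}([1:v])=[1:v:q(v)]$.
\end{proof}

\begin{lemma}\label{lem:equalized}
For every $q$, the formula $t[z_0:v:w]=[z_0:tv:t^2w]$ defines an equalized
$\C^*$-action on $F(q)$, and $\iota\colon V\to F(q)$ is an open embedding with
$t\,\iota(v)=\iota(tv)$.
\end{lemma}

\begin{proof}
The last equality holds because $q$ is quadratic, and it shows that $F(q)$ is
invariant. The graph of $q$ is closed in the affine chart $\{z_0\ne0\}$, so
$\iota$ identifies $V$ with $F(q)\cap\{z_0\ne0\}$. There the action is scalar
multiplication. On the hyperplane $\{z_0=0\}$ it is $t[0:v:w]=[0:v:tw]$. In both
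cases a point that is not fixed has trivial isotropy group.
\end{proof}

\subsection{The associated bundle}

Let $E$ be a representation of $\C^*$, and $F\subset\PP(E)$ a smooth invariant
closed subvariety. Set
\[
X(F):=\big(F\times(\C^2\setminus\{0\})\big)/\!\sim,\qquad
(p,a,b)\sim(sp,sa,sb)\quad\text{for }s\in\C^*.
\]
The projection $[p,a,b]\mapsto[a:b]$ makes $X(F)$ a Zariski locally trivial
$F$-bundle over $\PP^1$, with trivializations $(p,b)\mapsto[p,1,b]$ and
$(p,a)\mapsto[p,a,1]$. In particular $X(F)$ is smooth. It is projective, being
closed in the projectivization of the vector bundle
$(E\times(\C^2\setminus\{0\}))/\C^*$ on $\PP^1$. We let $\C^*$ act on it by
\begin{equation}\label{eq:action}
t\,[p,a,b]:=[p,a,t^{-1}b]=[tp,ta,b].
\end{equation}
There are two invariant fibers: the fiber $b=0$ is pointwise fixed, and the
fiber $a=0$ is $F$ with its given action.

\begin{proposition}\label{prop:bundle}
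Assume that the action on $F$ is equalized, and let $\iota\colon V\to F$ be an
open embedding of a vector space with $t\,\iota(v)=\iota(tv)$. Then the action
\eqref{eq:action} is equalized, and $X(F)$ is a geometric realization of
\[
F\dashrightarrow\PP(\C\oplus V),\qquad\iota(v)\longmapsto[1:v].
\]
\end{proposition}

\begin{proof}
The action is equalized on the two invariant fibers. Any other point has trivial
isotropy group, because its image in $\PP^1$ does. By \eqref{eq:action}, the
open embeddings
\begin{align*}
j_-&\colon F\times\C\longrightarrow X(F), & j_-(p,b)&=[p,1,b],\\
j_+&\colon \C\oplus V\longrightarrow X(F), & j_+(a,v)&=[\iota(v),a,1]
\end{align*}
satisfy the hypothesis of Lemma~\ref{lem:charts}, with $Z_-=F$ and $Z_+$ a
point. The conclusion follows from
\[
j_-(\iota(v),1)=[\iota(v),1,1]=j_+(1,v).\qedhere
\]
\end{proof}

Together with Lemmas~\ref{lem:normal} and~\ref{lem:equalized}, this proves part
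(1) of Theorem~B in a more general form:

\begin{corollary}\label{cor:main}
Every map $\psi$ as in Setup~\ref{setup}, special or not, is geometrically
realized by an equalized $\C^*$-action on the locally trivial $F$-bundle
$X(F)\to\PP^1$.\qed
\end{corollary}

\subsection{Embedding the fiber}

We now quote the classification of Fu and Hwang. The statement below is
\cite[Theorem~2.15]{FH}, with its cases described as in \cite[Example~2.3,
Lemma~2.10, Propositions~2.11 and~2.12]{FH}. The isomorphic projections of
\cite[Example~2.4]{FH} do not occur, since $F$ is linearly normal.

\begin{theorem}[Fu--Hwang]\label{thm:FH}
If $\psi$ is special, then the map $q\colon V\to W$ of Lemma~\ref{lem:normal} is
the restriction of a homogeneous quadratic map
$\tilde q\colon\widetilde V\to W$, with $V\subseteq\widetilde V$, such that
$F(\tilde q)$ is a smooth quadric of dimension at least three, a Grassmannian
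$\DA_{m-1}(2)$ with $m\ge5$, the spinor variety $\DD_5(5)$, or the Cayley plane
$\DE_6(1)$.
\end{theorem}

\begin{proof}[Proof of part \textup{(2)} of Theorem B]
The inclusion $V\subseteq\widetilde V$ gives an equivariant closed embedding
$F=F(q)\subseteq F(\tilde q)$. The variety $F(\tilde q)$ is rational
homogeneous, and its action is equalized by Lemma~\ref{lem:equalized}. This
settles the fiber $a=0$. The fiber $b=0$ is pointwise fixed, so it embeds in
$\PP^N\times\{[1:0]\}\subset\PP^N\times\PP^1$, where $\C^*$ acts in the standard
way on the second factor only.
\end{proof}

\subsection{Embedding the total space}

Theorem~B is now proved. The bundles constructed in \cite[Section~5]{ORSW} are
themselves invariant subvarieties of rational homogeneous varieties, and for
completeness we check that $X(F)$ has this property too. The ambient groups are
the ones found in that paper.

\begin{proposition}
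If $\psi$ is special, then $X(F)$ embeds equivariantly in a rational homogeneous
variety with an equalized $\C^*$-action.
\end{proposition}

\begin{proof}
Since $X(F)\subseteq X(F(\tilde q))$, we may assume that $F=F(\tilde q)$. Choose
an adjoint simple group $G$ and nodes $i,k$ of its diagram as follows:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c||c|c|c|c|c|}
\hline
F&\DB_{m-1}(1)&\DD_{m-1}(1)&\DA_{m-1}(2)&\DD_5(5)&\DE_6(1)\\\hline
G&\DB_m&\DD_m&\DD_m&\DE_6&\DE_7\\\hline
(i,k)&(1,2)&(1,2)&(m,m-2)&(1,3)&(7,6)\\\hline
\end{array}
\]
In each case the simple root $\alpha=\alpha_i$ has coefficient one in the
highest root, $k$ is the only neighbor of $i$ and is joined to it by a simple
edge, and deleting $i$ and marking $k$ gives a marked diagram of $F$.

Let $\tau$ be the co-character whose value on a root is the coefficient of
$\alpha$, and let $\lambda=\tau-\alpha^\vee$ be its reflection in $\alpha$. Both
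take values in $\{0,\pm1\}$ on the roots. Let $G_0$ be the centralizer of
$\tau$, and $U$ the unipotent group whose roots are those with $\tau=1$. On the
simple roots of $G_0$, the co-character $\lambda$ is $1$ at $\alpha_k$ and $0$
elsewhere. Hence the parabolic subgroup $Q\subset G_0$ whose roots are those
with $\lambda\le0$ is opposite to the standard one of the node $k$, and
$G_0/Q\simeq F$. Set
\[
Z:=G/QU,\qquad F':=G_0U/QU\simeq G_0/Q.
\]
Both $U$ and $\tau(\C^*)$ act trivially on $F'\subset Z$. The action of $\tau$
on $Z$ is equalized by \ref{sss:equalized}, since the tangent space at a fixed
point is a quotient of the Lie algebra of $G$.

We first identify $F$ equivariantly with $F'$, acted on by $\lambda$. By
homogeneity there is an isomorphism $F'\simeq F$ taking $eQ$ to $o=\iota(0)$.
Let $K$ be the linear algebraic group of automorphisms of $F$ that fix $o$ and
have scalar differential there, and $\chi\colon K\to\C^*$ this scalar. Both
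actions have all tangent weights at $o$ equal to $1$, so they are homomorphisms
$\C^*\to K$ splitting $\chi$. A torus of automorphisms fixing $o$ acts
faithfully on $T_oF$, so $\chi$ is injective on every torus of $K$. The images
of the two homomorphisms are therefore maximal tori, hence conjugate in $K$. As
conjugation preserves $\chi$, the homomorphisms themselves are conjugate.

Now let $g_{a,b}\in G$ be the image of a matrix with first column $(a,b)^T$
under the homomorphism $\mathrm{SL}_2\to G$ attached to $\alpha$. It is
determined up to right multiplication by an element of $U$, so $g_{a,b}\,p$ is
well defined for $p\in F'$. Up to the same ambiguity,
\[
g_{sa,sb}=g_{a,b}\,\alpha^\vee(s),\qquad
\tau(t)\,g_{a,b}\,\tau(t)^{-1}=g_{a,t^{-1}b}.
\]
Since $\alpha^\vee(s)\lambda(s)=\tau(s)$ acts trivially on $F'$, we get
\[
g_{sa,sb}\,\lambda(s)p=g_{a,b}\,p,\qquad
\tau(t)\,g_{a,b}\,p=g_{a,t^{-1}b}\,p.
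\]
Thus the map
\[
X(F)\longrightarrow Z\times\PP^1,\qquad
[p,a,b]\longmapsto\big(g_{a,b}\,p,\,[a:b]\big)
\]
is well defined, and is equivariant for the equalized action
$t(z,[a:b])=(\tau(t)z,[a:t^{-1}b])$. Over each of the charts $a=1$ and $b=1$ of
$\PP^1$ we may choose $g_{a,b}$ to be a regular function of the coordinate.
There the map is the inclusion $F'\times\C\subset Z\times\C$ followed by an
automorphism of $Z\times\C$, so it is a closed embedding.
\end{proof}

\end{document}
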